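\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Dfn}[1]{{\sf #1}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\height}{\operatorname{height}}
\newcommand{\Shi}{\mathsf{Shi}}
\newcommand{\DR}{D\!R}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eeps}{\mathbf{e}_\epsilon}

\begin{document}

\title[Dihedral $q,t$-Fu\ss-Catalan numbers]
{$q,t$-Fu\ss-Catalan numbers for dihedral groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~Stump computed the $q,t$-Fu\ss-Catalan numbers of the dihedral groups and
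showed that they satisfy his three conjectures on the specializations $q=t=1$,
$t=q^{-1}$ and $t=1$. We give a short proof of this result which starts from
the definitions. The formula is obtained by restricting polynomials to the
diagonal, without any knowledge of the diagonal coinvariant ring. The
specialization $t=1$ is obtained by sorting the positive regions of the
extended Shi arrangement by their lowest points, without any recursion.
\end{abstract}

\maketitle

\section{Introduction}

For the symmetric group, the $q,t$-Fu\ss-Catalan numbers go back to work of
M.~Haiman \cite{haiman} and of A.~Garsia and M.~Haiman \cite{garsiahaiman} on
\emph{diagonal coinvariants}. In \cite{stump}, C.~Stump attached such a
polynomial $\Cat^{(m)}(W;q,t)$ to every finite complex reflection group $W$.
He conjectured product formulas for its values at $q=t=1$ and at $t=q^{-1}$
when $W$ is well-generated, and an interpretation of its value at $t=1$ by
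regions of the \emph{extended Shi arrangement} when $W$ is crystallographic.
I.~Gordon and S.~Griffeth gave a related construction by means of rational
Cherednik algebras \cite{gordongriffeth}, and a recent preprint of A.~Oblomkov
obtains the product formulas in type $B_n$ for large $m$ by geometric methods
\cite{oblomkov}.

The main result of \cite{stump} settles all three conjectures for the dihedral
groups; it consists of Theorem~3.20, Corollary~3.23 and Theorem~3.24 there. We
write $[n]_{q,t}:=(q^n-t^n)/(q-t)$ and $[n]_q:=[n]_{q,1}$.

\begin{theorem}[C.~Stump]\label{th:main}
Let $k\geq2$ and $m\geq1$, and let $W=I_2(k)$ be the dihedral group with $k$
reflections.
\begin{itemize}
\item[(i)] We have
\[
\Cat^{(m)}(W;q,t)=\sum_{j=0}^m(qt)^{m-j}[jk+1]_{q,t}.
\]
\item[(ii)] We have
\[
q^{mk}\Cat^{(m)}(W;q^{\pm1},q^{\mp1})=\frac{[2+mk]_q\,[k+mk]_q}{[2]_q\,[k]_q},
\]
and hence $\Cat^{(m)}(W;1,1)=(2+mk)(k+mk)/(2k)$.
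\item[(iii)] For $k\in\{2,3,4,6\}$, we have
\[
\Cat^{(m)}(W;q,1)=\sum_Rq^{\coh(R)},
\]
with $R$ running through the positive regions of $\Shi^{(m)}(W)$.
\end{itemize}
\end{theorem}

The only earlier proof of this theorem that we know of is the original one.
Its algebraic half rests on the description of the whole diagonal coinvariant
ring of $I_2(k)$ in the theses of J.~Alfano \cite{alfano} and E.~Reiner
\cite{ereiner}, followed by a computation with polarization operators. This
ring, which governs the case $m=1$, was studied further by M.~Boij and
A.~Geramita \cite{boijgeramita} and by J.~Lentfer \cite{lentfer}. The
combinatorial half is an induction on $m$. For $G_2$, it passes through a
two-parameter family of auxiliary arrangements, a system of four relations
between their generating functions, and a final cancellation argument.

We need none of these ingredients. In (i), the generators, the relations and
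the minimality all come from one elementary fact: a bihomogeneous polynomial
vanishes for $\y=\x$ exactly if it is a multiple of $x_1y_2-x_2y_1$. In (iii),
we work in a single arrangement. For $k\leq4$, every positive region is met by
one of $m+1$ parallel rays, along which the height grows in steps of one. For
$k=6$, the remaining regions correspond to explicit points with half-integral
coordinates, and one formula gives their heights.

Several ideas are borrowed. The shape of the minimal generators and the idea of
calculating modulo $x_1y_2-x_2y_1$ are from \cite{stump}, and our rays are
straight variants of the region walks used there. The binomials in
\eqref{eq:generators}, the fact that they generate all determinantal
polynomials, and explicit quadratic relations between them appear in work of
G.~Bellamy, C.~Bonnaf\'e, B.~Fu, D.~Juteau, P.~Levy and E.~Sommers
\cite[Section~2]{BBFJLS}. Lemma~\ref{le:diagonal} is the first step of the
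classical Clebsch--Gordan decomposition. Counting the regions of a line
arrangement by lowest points is the classical sweep argument, see e.g.\
\cite{wetzel}. Whatever we use from these sources is proved below.

\bigskip

The sections have the following content.

Section~\ref{sec:background} contains the definitions, and a short proof that
the two descriptions of $\Cat^{(m)}(W;q,t)$ given in \cite{stump} agree
(Proposition~\ref{pr:mingen}).

Section~\ref{sec:dihedral} contains the proof of Theorem~\ref{th:main}. It is
deduced from an explicit basis (Theorem~\ref{th:basis}) and from an explicit
list of heights (Theorem~\ref{th:heights}). The cyclic groups are included for
completeness. The connection to rational Cherednik algebras in
\cite[Section~4]{stump} is a separate topic and is not treated here.

\section{Background on $q,t$-Fu\ss-Catalan numbers}\label{sec:background}

Let $W$ be a finite reflection group on a complex vector space $V$. It acts on
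$S:=\CC[V\oplus V^*]=\CC[\x,\y]$ and respects the bigrading by the degrees in
$\x$ and in $\y$. A polynomial $f$ is \Dfn{determinantal} if
$\omega(f)=\det(\omega)f$ for all $\omega\in W$. We write $\e$ and $\eeps$ for
the averaging projections onto the invariant and onto the determinantal part
of a $W$-module. Let $S_+:=\langle\x,\y\rangle$, let $\I$ be the ideal
generated by $S_+^W$, and let $\A$ be the ideal generated by the determinantal
polynomials. The \Dfn{$q,t$-Fu\ss-Catalan number} $\Cat^{(m)}(W;q,t)$ is the
bigraded Hilbert series of $\eeps\DR^{(m)}(W)$, where
\[
\DR^{(m)}(W):=\big(\A^{m-1}/\I\A^{m-1}\big)\otimes{\det}^{1-m}.
\]

\begin{proposition}[{C.~Stump \cite[Theorem~3.5]{stump}}]\label{pr:mingen}
The bigraded Hilbert series of $\A^m/S_+\A^m$ is $\Cat^{(m)}(W;q,t)$.
\end{proposition}

\begin{proof}
Let $P_r$ be the linear span of the products of $r$ determinantal polynomials,
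so that $\A^r=SP_r$. Let $\pi$ be the averaging projection onto the isotypic
component of $\det^m$. It is $S^W$-linear, and for $f\in S$ it satisfies
$\pi(fp)=\eeps(f)p$ if $p\in P_{m-1}$ and $\pi(fp)=\e(f)p$ if $p\in P_m$. Hence
\[
\pi(\A^{m-1})=P_m=\pi(\A^m),\qquad
\pi(\I\A^{m-1})=S_+^WP_m=\pi(S_+\A^m).
\]
So $\eeps\DR^{(m)}(W)$ and $\pi(\A^m/S_+\A^m)$ are both isomorphic to
$P_m/S_+^WP_m$ as bigraded vector spaces. Finally, $\pi$ is the identity on
$\A^m/S_+\A^m$, since this space is spanned by the image of $P_m$.
\end{proof}

Now let $W$ be crystallographic, with positive roots $\Phi^+$ viewed as linear
forms on the real reflection representation. The \Dfn{extended Shi
arrangement} $\Shi^{(m)}(W)$ consists of the hyperplanes $\gamma=n$ for
$\gamma\in\Phi^+$ and integers $-m<n\leq m$. A region $R$ of its complement is
\Dfn{positive} if all $\gamma\in\Phi^+$ are positive on $R$. The \Dfn{height}
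of such a region counts the hyperplanes between $R$ and the positive region at
the origin. For any point $p\in R$, this means
\begin{equation}\label{eq:height}
\height(R)=\sum_{\gamma\in\Phi^+}\min\big\{m,\lfloor\gamma(p)\rfloor\big\}.
\end{equation}
The \Dfn{coheight} is $\coh(R):=m|\Phi^+|-\height(R)$.

\section{$q,t$-Fu\ss-Catalan numbers for dihedral and cyclic groups}
\label{sec:dihedral}

\subsection{The dihedral groups}

Let $W=I_2(k)$. As $W$ is real, we can let it act on $\x$ and on $\y$ by the
same matrices. In coordinates which diagonalize the rotations, the $k$
reflections are
\[
(x_1,x_2,y_1,y_2)\mapsto(\zeta x_2,\zeta^{-1}x_1,\zeta y_2,\zeta^{-1}y_1),
\qquad\zeta^k=1.
\]
Thus the polynomials
\begin{equation}\label{eq:generators}
\delta:=x_1y_2-x_2y_1,\qquad
D_i:=x_1^{k-i}y_1^i-x_2^{k-i}y_2^i\quad(0\leq i\leq k)
\end{equation}
are determinantal, of bidegrees $(1,1)$ and $(k-i,i)$. For $j\geq0$ and
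$0\leq i\leq jk$, choose any product $D_{j,i}=D_{i_1}\cdots D_{i_j}$ with
$i_1+\dots+i_j=i$; in particular, $D_{0,0}=1$.

\begin{theorem}\label{th:basis}
The images of the polynomials
\[
B_{j,i}:=\delta^{m-j}D_{j,i}\qquad(0\leq j\leq m,\ 0\leq i\leq jk)
\]
form a basis of $\A^m/S_+\A^m$.
\end{theorem}

Our only tool is the \Dfn{restriction to the diagonal},
$\overline f(\x):=f(\x,\x)$. It is a ring homomorphism with
$\overline\delta=0$ and $\overline{D_i}=D_0=x_1^k-x_2^k$ for all $i$.

\begin{lemma}\label{le:diagonal}
Restriction maps the polynomials of bidegree $(a,b)$ onto the forms of degree
$a+b$ in $x_1,x_2$. Every element in the kernel of this map is a multiple of
$\delta$.
\end{lemma}

\begin{proof}
The monomial $M_{r,s}:=x_1^rx_2^{a-r}y_1^sy_2^{b-s}$ restricts to
$x_1^{r+s}x_2^{a+b-r-s}$. So the map is onto, and its kernel is spanned by the
differences $M_{r+1,s}-M_{r,s+1}$, which are multiples of $\delta$.
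\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:basis}]
\emph{The polynomials \eqref{eq:generators} generate $\A$.} Let $f$ be
determinantal of bidegree $(a,b)$. Every reflection changes the sign of
$\overline f$, so $\overline f$ vanishes on the $k$ lines $x_1=\zeta x_2$ and
is divisible by $D_0$. If $a+b<k$, then $\overline f=0$ and $\delta$ divides
$f$. Otherwise, put $i:=\min\{b,k\}$. The lemma provides $g$ of bidegree
$(a-k+i,b-i)$ with $\overline g=\overline f/D_0$, and then shows that $\delta$
divides $f-gD_i$.

\emph{The $B_{j,i}$ generate $\A^m$.} By the lemma,
$D_{r+1}D_s-D_rD_{s+1}=\delta g$ for some $g\in S$. The left-hand side is
invariant, so $g$ is determinantal and $\delta g\in\delta\A$. In a product
$D_{i_1}\cdots D_{i_m}$, we may therefore raise one index and lower another
without changing the class modulo $\delta\A^{m-1}$. Such moves connect any two
products with the same index sum. Hence
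\[
\A^m=\delta\A^{m-1}+\langle D_{m,0},\dots,D_{m,mk}\rangle,
\]
and the claim follows by induction on $m$.

\emph{Their images are linearly independent.} Suppose that a non-trivial
linear combination of the $B_{j,i}$ lies in $S_+\A^m$. We may assume that its
terms have the same bidegree, so that no value of $j$ occurs twice. Let
$B_{j,i}$ be the term with the largest $j$. All generators $B_{j',i'}$ with
$j'<j$ are divisible by $\delta^{m-j+1}$. These include the other terms. They
also include all generators of smaller total degree, because
$\deg B_{j,i}=2m+j(k-2)$ is weakly increasing in $j$. Our combination lies in
$S_+\A^m$, hence in the ideal generated by the generators of smaller degree.
It follows that $\delta^{m-j+1}$ divides $B_{j,i}$, that is, $\delta$ divides
$D_{j,i}$. This contradicts $\overline{D_{j,i}}=D_0^j\neq0$.
\end{proof}

The bidegree of $B_{j,i}$ is $(m-j,m-j)+(jk-i,i)$. In view of
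Proposition~\ref{pr:mingen}, this proves Theorem~\ref{th:main}(i).

\subsection{The specialization $t=q^{-1}$}

We have $(1-q^2)\,q^{jk}[jk+1]_{q,q^{-1}}=1-q^{2jk+2}$, so (i) gives
\begin{align*}
(1-q^2)\,q^{mk}\Cat^{(m)}(W;q,q^{-1})
&=\sum_{j=0}^m\big(q^{(m-j)k}-q^{2+mk}q^{jk}\big)\\
&=(1-q^{2+mk})\,\frac{1-q^{k+mk}}{1-q^k}.
\end{align*}
As the formula in (i) is symmetric in $q$ and $t$, this proves
Theorem~\ref{th:main}(ii).

\subsection{The specialization $t=1$}

Let $k\in\{2,3,4,6\}$. We take the simple roots $u,v$ as horizontal and
vertical coordinate, with $u$ short if there are two root lengths. Then
$\Phi^+$ consists of the first $k$ of the forms
\[
u,\quad v,\quad u+v,\quad 2u+v,\quad 3u+v,\quad 3u+2v.
\]
From now on, a \Dfn{line} is one of the lines $\gamma=n$ with
$\gamma\in\Phi^+$ and $n\in\{1,\dots,m\}$. The positive regions are the pieces
into which the lines cut the quadrant $u,v>0$.

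\begin{theorem}\label{th:heights}
The multiset of heights of the positive regions of $\Shi^{(m)}(I_2(k))$ is the
disjoint union of the integer intervals
\[
\big[(k-1)i,\ (k-1)m+i\big],\qquad0\leq i\leq m.
\]
\end{theorem}

This implies Theorem~\ref{th:main}(iii). Indeed, for $j=m-i$, the $i$-th
interval gives the coheights from $j$ to $jk+m-j$. Using
$\sum_jq^j=\sum_jq^{m-j}$, we get
\[
\sum_Rq^{\coh(R)}
=\sum_{j=0}^m\frac{q^j-q^{jk+m-j+1}}{1-q}
=\sum_{j=0}^mq^{m-j}[jk+1]_q,
\]
which is (i) at $t=1$.

For the proof of Theorem~\ref{th:heights}, fix $\varepsilon>0$ so small that no
line meets another line or the axis $u=0$ within the strips
$i<v\leq i+\varepsilon$, $0\leq i\leq m$. Let $L_i$ be the \Dfn{ray} given by
$v=i+\varepsilon$ and $u>0$. The rays are separated by the lines
$v=1,\dots,m$, so no region meets two of them. A \Dfn{crossing} is a point of
the open quadrant which lies on at least two lines and has $v\notin\Z$. If it
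lies on exactly two lines, then one of the four adjacent regions lies between
the two half-lines leading upwards; we call it the region \Dfn{above} the
crossing.

\begin{lemma}\label{le:sweep}
Put $s_i:=\sum_{\gamma\in\Phi^+}\min\{m,\gamma(0,i)\}$.
\begin{itemize}
\item[(a)] The regions met by $L_i$ have the heights
$s_i,s_i+1,\dots,(k-1)m+i$, each occurring once.
\item[(b)] Suppose that every crossing lies on exactly two lines. Then taking
the region above a crossing is a bijection from the crossings to the positive
regions met by no ray.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:height}, the ray starts in a region of height $s_i$. Along the
ray, all positive roots other than $v$ increase to infinity, and the lines are
passed one at a time. So the height grows in steps of one up to $(k-1)m+i$.

(b) The closure of a positive region $R$ is a convex polygon, possibly
unbounded, on which $v$ attains its minimum at a vertex $p$. By the choice of
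$\varepsilon$, the region meets $L_i$ if and only if $v(p)=i$. The region above
a crossing has this crossing as its only lowest point. Hence it meets no ray,
and the map is injective.

Conversely, let $v(p)\notin\{0,\dots,m\}$. Then both edges of $R$ at $p$ lead
strictly upwards. This excludes $u(p)=0$, since a non-horizontal line through
a point of that axis leaves the quadrant when followed upwards. So $p$ lies in
the open quadrant and on two lines. One of them belongs to a root
$\gamma\neq u$, whence $v(p)\leq\gamma(p)\leq m$ and thus $v(p)\notin\Z$.
Therefore $p$ is a crossing, and $R$ is the region above it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:heights} for $k\leq4$]
If two of $u$, $u+v$, $2u+v$ are integers, then so is $v$. Hence there are no
crossings. As $s_i=(k-1)i$, the lemma gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:heights} for $k=6$]
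Now $s_i=\min\{6i,4i+m\}$, and the crossings have to supply the heights $n$
with $5i\leq n<s_i$, for $0\leq i\leq m$.

Among the ten pairs of positive roots other than $v$, seven have determinant
$\pm1$, and the pair $\{3u+v,3u+2v\}$ has difference $v$. These produce no
crossings. The other two pairs are $\{u+v,3u+v\}$ and $\{u,3u+2v\}$. If either
pair takes integer values, then $2u$ and $2(2u+v)$ are integers. Since
$v\notin\Z$, every crossing is thus one of the points $p_{i,a}$ defined by
$u=\frac a2$ and $2u+v=i+\frac12$, for integers $i\geq0$ and $a\geq1$. The
values of the roots at $p_{i,a}$ are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
u&v&u+v&2u+v&3u+v&3u+2v\\ \hline
\frac a2&i-a+\frac12&i-\frac{a-1}2&i+\frac12&i+\frac{a+1}2&2i+1-\frac a2
\end{array}
\]
Exactly two of them are integers, namely $u+v$ and $3u+v$ for odd $a$, and $u$
and $3u+2v$ for even $a$. So Lemma~\ref{le:sweep}(b) applies, and $p_{i,a}$ is
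a crossing if and only if
\begin{equation}\label{eq:crossing}
a\leq i,\qquad i+\tfrac{a+1}2\leq m,\qquad\text{and, for even $a$,}\quad
2i+1-\tfrac a2\leq m.
\end{equation}

Assume this, and move slightly from $p_{i,a}$ into the region above it. As
this region lies to the right of one line and to the left of the other, one of
the two integer values increases and the other decreases. The six values add up
to $6i-a+3$, so the integer parts at the new point add up to
$6i-a+3-4\cdot\frac12-1=6i-a$. By \eqref{eq:crossing}, the bound $m$ in
\eqref{eq:height} can only affect the root $3u+2v$, and only for odd $a$, when
its integer part is $2i-\frac{a-1}2$. Hence the height is $6i-a$ for even $a$,
while for odd $a$ it is
\[
\varphi_i(a):=\min\big\{6i-a,\ 4i+m-\tfrac{a+1}2\big\}.
\]

The same function expresses \eqref{eq:crossing}. The first two conditions say
that $\varphi_i(a)\geq5i$. For even $a$, the third says that the minimum is
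attained by $6i-a$, or equivalently, that $\varphi_i(a)$ is an integer. For
both parities, we conclude that $p_{i,a}$ is a crossing if and only if
$\varphi_i(a)$ is an integer $n\geq5i$, and that $n$ is then the height of the
region above it.

Given an integer $n$, the equation $\varphi_i(a)=n$ has the unique real solution
\[
a=\min\big\{6i-n,\ 2(4i+m-n)-1\big\}.
\]
This is an integer, and it is positive exactly if $n<\min\{6i,4i+m\}$. So there
are no crossings with $i>m$, and for fixed $i\leq m$, the crossings $p_{i,a}$
supply each height $n$ with $5i\leq n<s_i$ exactly once.
\end{proof}

Theorem~\ref{th:main} is now completely proved.

\subsection{The cyclic groups}

Here the argument of \cite{stump} is already immediate, and we only record it.
For $k\geq2$, a generator of the cyclic group $\mathcal C_k$ multiplies
$x^ay^b$ by $\zeta^{a-b}$, where $\zeta$ is a primitive $k$-th root of unity.
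The determinantal monomials are those with $a-b\equiv1\pmod k$. Hence
$\A=\langle x,y^{k-1}\rangle$, and
\[
\Cat^{(m)}(\mathcal C_k;q,t)=\sum_{i=0}^mq^it^{(m-i)(k-1)}.
\]
Both $q^{m(k-1)}\Cat^{(m)}(\mathcal C_k;q,q^{-1})$ and
$q^m\Cat^{(m)}(\mathcal C_k;q^{-1},q)$ therefore equal $[k+mk]_q/[k]_q$, which
is the conjectured product formula.

\appendix
\section{An example in type $G_2$}

As an illustration, the table lists the heights of the $96=32\cdot36/12$
positive regions of $\Shi^{(5)}(G_2)$ as they arise in the proof of
Theorem~\ref{th:heights}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c||c|c|c}
i&\text{crossings }p_{i,a}&\text{heights above them}&\text{heights along }L_i\\
\hline
0&&&0,\dots,25\\
1&(\frac12,\frac12)&5&6,\dots,26\\
2&(1,\frac12),\ (\frac12,\frac32)&10,\ 11&12,\dots,27\\
3&(\frac32,\frac12),\ (\frac12,\frac52)&15,\ 16&17,\dots,28\\
4&(\frac12,\frac72)&20&21,\dots,29\\
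5&&&25,\dots,30
\end{array}
\]

\end{document}
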